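\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\FIM}{\mathsf{FIM}^+}
\newcommand{\Hom}{\mathrm{Hom}}
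\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gap}{\mathrm{gap}}

\title{A stable range for secondary representation stability\\ of ordered configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an explicit stable range for secondary representation stability in the rational homology of ordered configuration spaces. It holds for every connected noncompact surface, and answers a question of Miller--Wilson. We also prove a secondary form of multiplicity stability, with a linear range. In positive genus, it determines each diagonal of the unstable homology from an explicitly bounded finite table. The main ingredient is an analogue, for the twisted skew-commutative algebra $\bigwedge(\Sym^2)$, of the degree bounds of Church--Ellenberg and Gan--Li for $\FI$-modules.
\end{abstract}

\section{Introduction}

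The goal of this paper is to make secondary representation stability effective. Miller--Wilson \cite{MW} discovered this pattern in the unstable homology of ordered configuration spaces, and asked for its stable range \cite[Section 3.6]{MW}. Their proof uses a Noetherianity theorem of Nagpal--Sam--Snowden \cite{NSS} and gives no range. Ho \cite{Ho} and Bibby--Gadish \cite{BG} obtained ranges under hypotheses that make the relevant modules free; these hypotheses exclude orientable surfaces of positive genus. Wawrykow \cite{Waw} treated the first cases for the once-punctured torus, where the modules need be neither free nor eventually zero. In contrast, linear ranges for primary representation stability are known for all connected manifolds of dimension at least $2$; see Church--Ellenberg--Farb \cite{CEF} and Miller--Wilson \cite{MW2}.

All homology is taken with coefficients in a field $\K$ of characteristic zero. Let $M$ be a connected noncompact surface, and let $F_k(M)$ be the space of $k$ distinct ordered points in $M$. Fix an embedding $\iota\colon M\sqcup\R^2\hookrightarrow M$ whose restriction to $M$ is isotopic to the identity. Adding a point in $\iota(\R^2)$ makes each $H_j(F(M))$ an $\FI$-module. This $\FI$-module is freely generated by its quotient $H_0^{\FI}(H_j(F(M)))$ of indecomposable classes \cite[Theorem 4.1.5 and Proposition 6.4.2]{CEF}, \cite[Section 3.1]{MW}. We arrange these generators along diagonals:
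$$\cW_i^M(k):=H_0^{\FI}\Big(H_{\frac{k+i}{2}}(F(M))\Big)_k.$$
Homology in fractional degrees is zero. Primary stability says that $\cW_i^M=0$ for $i<0$.

Adding a pair of orbiting points in $\iota(\R^2)$ gives maps $\cW_i^M(k)\to\cW_i^M(k+2)$. They make $\cW_i^M$ a module over the twisted skew-commutative algebra $A=\bigwedge(\Sym^2)$. For an $A$-module $\cV$, let $H_p^A(\cV):=\Tor_p^A(\K,\cV)$. We say $\cV$ has \emph{generation degree} $\leq n$ if $H_0^A(\cV)$ vanishes in degrees above $n$, and \emph{presentation degree} $\leq n$ if $H_1^A(\cV)$ does too. Secondary representation stability \cite[Theorem 1.4]{MW} is the statement that $\cW_i^M$ is finitely generated when $M$ has finite type. We bound the degrees.

\begin{theorem}\label{range}
Let $M$ be a connected noncompact surface and let $i\geq0$. Then $\cW_i^M$ has generation degree $\leq108(i+3)^3$ and presentation degree $\leq108(i+4)^3$.
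\end{theorem}

The bounds are independent of $M$, which may be nonorientable or of infinite type. Setting $i=2j-k$ gives an explicit form of \cite[Theorem 1.2]{MW}.

\begin{corollary}
Let $M$ be a connected noncompact surface, and suppose
$$j\leq\frac{k-3}{2}+\frac{\sqrt[3]{k}}{10}.$$
Then $H_j(F_k(M))$ is spanned by the $S_k$--orbits of the classes obtained from $H_j(F_{k-1}(M))$ by adding a point and from $H_{j-1}(F_{k-2}(M))$ by adding an orbiting pair.
\end{corollary}

Representation stability was originally a statement about multiplicities (Church--Farb \cite{CF}): in the stable range, lengthening the first row of a partition does not change its multiplicity. Our second theorem is the secondary counterpart.

Let $\lambda$ be a partition with transpose $\lambda'$. Its \emph{width} is $w(\lambda)=\max(\lambda_1,\lambda_1')$, and its \emph{rank} is the number of boxes on its diagonal. For $1\leq r\leq\mathrm{rank}(\lambda)$, let $\lambda_{\leq r}$ be the union of the first $r$ rows and the first $r$ columns, and let $\lambda_{>r}$ be the partition formed by the remaining boxes. Define
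$$\gap_r(\lambda):=\min(\lambda_r,\lambda_r')-r-w(\lambda_{>r}).$$
Let $\lambda+\varpi_r$ be the result of adding one box to each of the first $r$ rows and one box to each of the first $r$ columns. This raises $\gap_r$ by one and preserves the other gaps.

\begin{theorem}\label{mult}
Let $M$ be a connected noncompact surface of finite type and let $i\geq0$.
\begin{enumerate}[(a)]
\item If $\gap_r(\lambda)\geq3i+6$, then $\lambda$ and $\lambda+\varpi_r$ have the same multiplicity in $\cW_i^M$.
\item Suppose $M$ is not planar. Then every partition occurring in $\cW_i^M$ is obtained, by a sequence of the moves in (a), from a partition of size $\leq108(i+3)^3$ occurring in $\cW_i^M$.
\end{enumerate}
\end{theorem}

Thus, for a nonplanar surface, the representations $\cW_i^M(k)$ with $k\leq108(i+3)^3$ determine all the others by an explicit rule. Their constituents have bounded rank and bounded multiplicity, so $\dim\cW_i^M(k)$ grows at most exponentially in $k$. Part (b) fails for the plane, since $\cW_0^{\R^2}=A$ contains every $s\times(s+1)$ rectangle.

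In \cite{MW2}, the primary stable range is obtained by bounding $\FI$-hyperhomology and then applying a theorem of the type proved by Gan--Li \cite{GL}, which builds on Church--Ellenberg \cite{CE}. Ho \cite[Introduction]{Ho} singled out an analogue of the Gan--Li theorem as the missing step for higher stability. Regularity bounds are known for algebras generated in degree one (Sam--Snowden \cite{SS}), but we know of none for $A$. Most of this paper is devoted to the following result.

\begin{theorem}\label{algebra}
Let $\cV$ be the middle homology of a complex $P'\to P\to P''$ of free $A$-modules generated in degree $\leq t$.
\begin{enumerate}[(a)]
\item For all $p\geq0$, $H_p^A(\cV)$ vanishes in degrees $\geq4(t+2p+3)^3$.
\item If $P$ is finitely generated and $\gap_r(\lambda)\geq t$, then $\lambda$ and $\lambda+\varpi_r$ have the same multiplicity in $\cV$.
\end{enumerate}
\end{theorem}

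By taking a minimal free resolution, Theorem \ref{algebra}(a) applies to the $i$th homology of any bounded below complex whose $A$-hyperhomology groups $\mathbf H_{i-1}$, $\mathbf H_i$, $\mathbf H_{i+1}$ vanish in degrees above $t$.

We prove Theorem \ref{algebra} one partition at a time, without using Noetherianity. A large partition that occurs has either a large gap or a width that is small compared to its size. In the first case we localize at a determinant on a super vector space (Section \ref{secgap}). In the second we estimate a combinatorial Laplacian (Section \ref{secwidth}).

The argument also gives secondary stability in higher dimensions, another problem raised in \cite[Section 3.6]{MW}. For a $d$-manifold $M$ with $d$ even, we stabilize by the generator of $H_{d-1}(F_2(\R^d))$, and define $\cW_i^M(k):=H_0^{\FI}(H_j(F(M)))_k$ where $2j=(d-1)k+i$.

\begin{theorem}\label{higher}
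Theorems \ref{range} and \ref{mult} hold for every connected noncompact orientable smooth manifold $M$ of even dimension $d$ with $H_a(M;\Q)=0$ for $0<a<d/2$. Here ``not planar'' is replaced by the condition that the intersection form on $H_{d/2}(M;\Q)$ is nonzero.
\end{theorem}

\begin{remark}
We do not know whether the exponent $3$ in Theorem \ref{range} is optimal. It cannot be lowered below $2$; see Example \ref{lower}. Characteristic zero is essential to our proofs, and we make no claim about integral homology or closed manifolds.
\end{remark}

\section{Modules over $\bigwedge(\Sym^2)$}

In this section, we fix notation and record a principle that passes information from free modules to their homology. For background, see \cite[Section 2.1]{MW} and \cite[Section 2]{NSS}.

An $\FB$-module $X$ is a sequence of $S_k$--representations $X_k$, and $\otimes$ denotes the induction product. We write $X_\lambda$ for the multiplicity space of the irreducible representation indexed by $\lambda$. We may evaluate $X$ on a super vector space $E$:
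$$X(E):=\bigoplus_kX_k\otimes_{S_k}E^{\otimes k}=\bigoplus_\lambda X_\lambda\otimes\bS_\lambda E,$$
where $\bS_\lambda$ is the Schur functor. Let $V$ be the $\FB$-module with $V(E)=E$, so that $A=\bigwedge(\Sym^2V)$.

\begin{definition}
The linear category $\FIM$ has finite sets as objects. The space $\FIM(T,S)$ is spanned by pairs $(f;\kappa_1\wedge\dots\wedge\kappa_q)$, where $f\colon T\to S$ is injective and $\kappa_1,\dots,\kappa_q$ partition $S\setminus f(T)$ into $2$-element sets. The symbols $\kappa_j$ anticommute. An $A$-module is the same as a linear functor from $\FIM$ to vector spaces.
\end{definition}

The \emph{free} modules are those of the form $A\otimes W$; they are projective. Let $\cF_t$ be the full subcategory of free modules generated in degree $\leq t$. By \cite[Example I.8.6]{Mac}, $A$ is multiplicity free, and
\begin{equation}\label{decomp}
A_\lambda\neq0\quad\Longleftrightarrow\quad\lambda_j=\lambda_j'+1\ \text{ for }1\leq j\leq\mathrm{rank}(\lambda).
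\end{equation}

As in \cite[Section 2.2]{NSS}, we declare the generators of $A$ to be odd, so that $A$ is supercommutative. A degree-preserving map that anticommutes with the generators becomes $A$-linear after multiplying it by $(-1)^{\lfloor k/2\rfloor}$ in degree $k$. We make this adjustment without comment.

The groups $H_*^A(\cV)$ are the homology of the Koszul complex $\Sym^*(\Sym^2V)\otimes\cV$. This is a complex of $A$-modules, and its homology is annihilated by the augmentation ideal $A_+$.

\begin{definition}
An $A$-module is \emph{$t$-bounded} if it is obtained from a double complex with terms in $\cF_t$ by taking homology in one direction and then in the other.
\end{definition}

The module $\cV$ of Theorem \ref{algebra} is $t$-bounded. Applying the terms of the Koszul complex in degrees $p-1$, $p$, $p+1$ to $P'\to P\to P''$ shows that
\begin{equation}\label{torbounded}
H_p^A(\cV)\text{ is $(t+2p+2)$-bounded and is annihilated by }A_+.
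\end{equation}

\begin{lemma}\label{principle}
Let $\eta$ be a natural transformation between exact functors from $A$-modules to vector spaces, both covariant or both contravariant. If $\eta$ is an isomorphism on $\cF_t$, then it is an isomorphism on all $t$-bounded modules. If its restriction to $\cF_t$ has a natural section, then it is surjective on all $t$-bounded modules.
\end{lemma}

\begin{proof}
Exact functors commute with homology. An isomorphism, or a split surjection, of double complexes induces a map of the same kind on iterated homology.
\end{proof}

\section{Partitions with a large gap}\label{secgap}

In this section, we show that a partition with a large gap cannot distinguish a $t$-bounded module from a certain localization of it. The idea of studying $A$ through periplectic forms is due to Nagpal--Sam--Snowden \cite{NSS}. Our conclusions are insensitive to field extensions, so we assume $\K$ is algebraically closed.

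Fix $r\geq1$. Let $E$ have even basis $e_1,\dots,e_r$ and odd basis $f_1,\dots,f_r$. Let $\g=\mathfrak{gl}(E)=\g_{-1}\oplus\g_0\oplus\g_1$, with $\g_0$ the Lie algebra of $G_0=\mathrm{GL}_r\times\mathrm{GL}_r$ and $\g_1$ the maps from the odd part of $E$ to the even part. All $\g$-modules will be algebraic representations of $G_0$, and hence unions of finite-dimensional submodules. We allow homomorphisms of both parities.

Let $\alpha$ be a partition of rank exactly $r$. Set $\sigma_j=\alpha_j-r$ and $\rho_j=\alpha_j'-r$ for $j\leq r$, so that $\gap_r(\alpha)=\min(\sigma_r,\rho_r)$. Every pair $(\sigma,\rho)$ of partitions with at most $r$ parts arises in this way. We use the following classical facts.

\begin{theorem}[Berele--Regev \cite{BR}, Kac \cite{Kac}]\label{typical}
The $\g$-module $\bS_\alpha E$ is simple, with character $s_\sigma(x)s_\rho(y)\prod_{a,b}(x_a+y_b)$. It is the Kac module induced from the simple $(\g_0\oplus\g_1)$-module of highest weight $(\alpha_1,\dots,\alpha_r\,|\,\rho_1,\dots,\rho_r)$. It is typical, so $\Hom_\g(\bS_\alpha E,-)$ is exact.
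\end{theorem}

\begin{lemma}\label{tensor}
Let $Y$ be a finite-dimensional $\g$-module whose weights have all coordinates $\leq\gap_r(\alpha)$. Then $\bS_\alpha E\otimes Y^*$ is a direct sum of modules $\bS_\beta E$ with $\beta$ of rank $r$.
\end{lemma}

\begin{proof}
Every variable has exponent at least $\gap_r(\alpha)$ in every monomial of $s_\sigma(x)s_\rho(y)$. Thus $s_\sigma(x)s_\rho(y)\,\mathrm{ch}(Y^*)$ is the character of a polynomial representation of $G_0$, and is a sum of products of Schur polynomials. By Theorem \ref{typical}, all composition factors of $\bS_\alpha E\otimes Y^*$ have the stated form. They are projective, so they split off.
\end{proof}

The supercommutative algebra $A(E)$ is free on the even generators $e_af_b$ and the odd generators $e_ae_b$ $(a\leq b)$ and $f_af_b$ $(a<b)$. Let $\delta\in A(E)$ be the determinant of the matrix $(e_af_b)$. It is a nonzerodivisor, and $G_0$ acts on it by the character $(1^r\,|\,1^r)$. The action of $\g$ by derivations extends to $A(E)[\delta^{-1}]$.

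\begin{lemma}\label{nopoles}
If $\beta$ has rank $r$, then every $\g$-map $\bS_\beta E\to A(E)[\delta^{-1}]$ has image in $A(E)$.
\end{lemma}

\begin{proof}
Let $\omega\colon A(E)[\delta^{-1}]\to\K$ be the algebra map sending $(e_af_b)$ to the identity matrix and the odd generators to zero. The assignment $X\mapsto\omega\circ X$ maps $\g$ to the tangent space at $\omega$. Its kernel is the periplectic Lie superalgebra $\mathfrak{pe}$, of dimension $2r^2$. The tangent space has dimension $2r^2$ and $\g$ has dimension $4r^2$, so the map is onto. Consequently, if $\omega(ua)=0$ for all $u\in U(\g)$, then the Taylor series of $a$ at $\omega$ vanishes, and $a=0$.

Let $\mathfrak b$ be the upper triangular matrices for the order $f_1,e_1,f_2,e_2,\dots$. Then $\g=\mathfrak{pe}+\mathfrak b$ by \cite[Section 2.5]{NSS}, so $U(\g)=U(\mathfrak{pe})U(\mathfrak b)$. Hence a $\mathfrak b$-eigenvector $a$ with $\omega(a)=0$ is zero. It follows that the $\mathfrak b$-eigenvectors of a given weight form a space of dimension at most one. Since $\mathfrak{pe}$ contains the diagonal matrix $e_j\mapsto e_j$, $f_j\mapsto-f_j$, it also follows that a nonzero eigenvector has equal $e_j$- and $f_j$-weights.

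The character of $\bS_\beta E$ counts super semistandard tableaux, for any order on the basis \cite{BR}. The lexicographically largest weight for our order comes from putting $f_j$ in the corner and leg of the $j$th diagonal hook and $e_j$ in its arm. So $\bS_\beta E$ is generated by a $\mathfrak b$-eigenvector of $f_j$-weight $\beta_j'-j+1$ and $e_j$-weight $\beta_j-j$. Therefore $\Hom_\g(\bS_\beta E,A(E)[\delta^{-1}])$ has dimension at most one, and vanishes unless $\beta_j=\beta_j'+1$ for all $j\leq r$. In that case $\bS_\beta E$ already occurs in $A(E)$, by \eqref{decomp}.
\end{proof}

Let $\tau$ be a partition and $U$ an ordinary vector space of dimension $\geq|\tau|$. For an $A$-module $\cV$, define
$$\cV^\tau:=\Hom_{\mathrm{GL}(U)}\big(\bS_\tau U,\cV(E\oplus U)\big).$$
This is an $A(E)$-module with a compatible $\g$-action, and it is exact in $\cV$. In terms of Littlewood--Richardson coefficients,
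\begin{equation}\label{LR}
\Hom_\g(\bS_\alpha E,\cV^\tau)\cong\bigoplus_\mu\cV_\mu^{\oplus c^\mu_{\alpha\tau}}.
\end{equation}

\begin{proposition}\label{localize}
Let $\cV$ be $t$-bounded, and let $\alpha$ have rank $r$ with $\gap_r(\alpha)\geq w(\tau)+t$. Then the map
$$\Hom_\g(\bS_\alpha E,\cV^\tau)\longrightarrow\Hom_\g(\bS_\alpha E,\cV^\tau[\delta^{-1}])$$
is an isomorphism.
\end{proposition}

\begin{proof}
Both sides are exact in $\cV$. By Lemma \ref{principle}, we may assume $\cV=A\otimes W$ with $W$ in degrees $\leq t$. Both sides commute with direct sums, so we may also assume $W$ is irreducible. Then $\cV^\tau=A(E)\otimes Y$, where
$$Y=\Hom_{\mathrm{GL}(U)}\Big(\bS_\tau U,\ \textstyle\bigwedge(E\otimes U)\otimes A(U)\otimes W(E\oplus U)\Big).$$
In the Cauchy decomposition $\bigwedge(E\otimes U)=\bigoplus_\gamma\bS_{\gamma'}E\otimes\bS_\gamma U$, only the terms with $\gamma\subseteq\tau$ contribute to $Y$. The weights of $\bS_{\gamma'}E$ have coordinates $\leq w(\gamma)$. Thus $Y$ is finite-dimensional, and its weights have coordinates $\leq w(\tau)+t$. A map $\bS_\alpha E\to A(E)[\delta^{-1}]\otimes Y$ is the same as a map $\bS_\alpha E\otimes Y^*\to A(E)[\delta^{-1}]$, and the latter lands in $A(E)$ by Lemmas \ref{tensor} and \ref{nopoles}.
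\end{proof}

\begin{corollary}\label{gapvanish}
Let $\cV$ be $t$-bounded and annihilated by $A_+$. If $\gap_r(\lambda)\geq t$, then $\cV_\lambda=0$.
\end{corollary}

\begin{proof}
Take $\alpha=\lambda_{\leq r}$ and $\tau=\lambda_{>r}$. Then $\gap_r(\alpha)=w(\tau)+\gap_r(\lambda)$ and $c^\lambda_{\alpha\tau}=1$. Since $\cV^\tau[\delta^{-1}]=0$, the claim follows from Proposition \ref{localize} and \eqref{LR}.
\end{proof}

We now turn to multiplicities. Multiplication by $\delta$ does not commute with $\g$, so we compare them by means of a trace.

\begin{proof}[Proof of Theorem \ref{algebra}(b)]
Let $\alpha=\lambda_{\leq r}$, $\tau=\lambda_{>r}$ and $N=\cV^\tau[\delta^{-1}]$. For an integer $c\geq0$, let $\Lambda_c$ be the highest weight of $\bS_{\alpha+c\varpi_r}E$ given in Theorem \ref{typical}, so $\Lambda_c=\Lambda_0+c(1^r\,|\,1^r)$. Let $Z_c\subseteq N$ be the space of $\g_0$-highest weight vectors of weight $\Lambda_c$. Then $Z_c=\delta^cZ_0$. These spaces are finite-dimensional, because $N$ is a $G_0$-subquotient of the tensor product of $\K[\mathrm{GL}_r]$ with a finite-dimensional representation. By the universal property of Kac modules and Proposition \ref{localize},
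$$m(c):=\dim\Hom_\g(\bS_{\alpha+c\varpi_r}E,\cV^\tau)=\dim Z_c^{\g_1}.$$

Let $\Theta_\pm\in U(\g)$ be the product of the elements of a basis of $\g_{\pm1}$, and consider the element $\Theta=\Theta_+\Theta_-$ that appears in Kac's simplicity criterion \cite{Kac}. It commutes with $\g_0$ and satisfies $\g_1\Theta=0$, so it maps $Z_c$ into $Z_c^{\g_1}$. It acts on $Z_c^{\g_1}$ by a scalar $\chi(c)$, the value at $\Lambda_c$ of its Harish-Chandra projection. This scalar is a polynomial in $c$, and it is nonzero for $c\geq0$ because the Kac module is simple. Thus $\Theta/\chi(c)$ is a projection of $Z_c$ onto $Z_c^{\g_1}$, and
$$m(c)=\frac{\mathrm{tr}\big(\delta^{-c}\,\Theta\,\delta^c\mid Z_0\big)}{\chi(c)}.$$
For $X\in\g$ we have $\delta^{-c}X\delta^c=X+c\,\delta^{-1}X(\delta)$, so the numerator is a polynomial in $c$. Hence $m(c)$ is a rational function of $c$. Its values at nonnegative integers lie in the finite set $\{0,\dots,\dim Z_0\}$, so it is constant. By \eqref{LR}, the equality $m(0)=m(1)$ reads
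\begin{equation}\label{sums}
\sum_\mu c^\mu_{\alpha\tau}\dim\cV_\mu=\sum_\nu c^\nu_{\alpha+\varpi_r,\tau}\dim\cV_\nu.
\end{equation}

Suppose $c^\mu_{\alpha\tau}\neq0$. The rows and columns of $\mu/\alpha$ have length $\leq w(\tau)$, so $w(\mu_{>r})\leq w(\tau)$ and $\gap_r(\mu)\geq\gap_r(\lambda)$. The diagram $\mu/\alpha$ consists of a part in the first $r$ rows, a part in the first $r$ columns, and $\mu_{>r}$. Since $\gap_r(\alpha)\geq w(\tau)$, no two of these parts share a row or a column. Adding $\varpi_r$ to both $\mu$ and $\alpha$ moves the parts further apart, and so preserves the skew Schur function. In the same way, each $\nu$ contributing to \eqref{sums} has $\gap_r(\nu)\geq1$ and is of the form $\mu+\varpi_r$ for such a $\mu$. Therefore
$$\sum_\mu c^\mu_{\alpha\tau}\big(\dim\cV_\mu-\dim\cV_{\mu+\varpi_r}\big)=0.$$
The term $\mu=\lambda$ has coefficient $1$. Every other term has $|\mu_{>r}|<|\tau|$ and $\gap_r(\mu)\geq t$. The result follows by induction on $|\lambda_{>r}|$.
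\end{proof}

\section{Partitions of small width}\label{secwidth}

In this section, we treat partitions whose size is large compared to their width. The method is in the spirit of the Laplacian computations of Friedman--Hanlon \cite{FH} for chessboard complexes, though we need only an estimate.

Let $\lambda$ be a partition of $k$. The $A$-module $J(T)=\FIM(T,[k])^*$ carries a commuting action of $S_k$, and $\Hom_A(\cV,J)\cong\cV_k^*$ by the Yoneda lemma. Let $J^\lambda$ be the multiplicity space of $\lambda$ for this action, so that
$$\Hom_A(\cV,J^\lambda)\cong\cV_\lambda^*.$$

\begin{lemma}\label{laplace}
If $|\lambda|\geq t(2w(\lambda)+t)$, then $H_1^A(J^\lambda)$ vanishes in degrees $\leq t$.
\end{lemma}

\begin{proof}
The module $J^\lambda$ is defined over $\Q$, so we may work over $\R$. Write $w=w(\lambda)$. There is nothing to prove in degrees $0$ and $1$, so fix a set $T$ with $2\leq|T|\leq t$.

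Let $C^*$ be the dual of the Koszul complex of $J$, evaluated on $T$. Then $C^j$ is spanned by triples $(c;f;\kappa)$. Here $c$ is an unordered set of $j$ disjoint pairs in $T$, called \emph{cups}; $f$ is an injection from the rest of $T$ to $[k]$; and $\kappa=\kappa_1\wedge\dots\wedge\kappa_q$ is a perfect matching of the complement of the image of $f$, whose pairs are called \emph{caps}. Declare these triples, taken up to sign, to be orthonormal. Up to an overall sign, the differential is $\partial=\sum_{\{a,b\}\subseteq T}\partial_{ab}$, where
$$\partial_{ab}(c;f;\kappa)=\big(c\cup\{\{a,b\}\};\ f|_{\mathrm{dom}(f)\setminus\{a,b\}};\ \{f(a),f(b)\}\wedge\kappa\big)$$
if $a,b\in\mathrm{dom}(f)$, and $\partial_{ab}(c;f;\kappa)=0$ otherwise. We say $\partial_{ab}$ \emph{closes} $\{a,b\}$. The adjoint $\partial^*$ is the sum over all ways to \emph{open} a cup and a cap $\kappa_l$. This means deleting both, extending $f$ by one of the two bijections between them, and multiplying by $(-1)^{l-1}$.

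We compute $\Delta=\partial\partial^*+\partial^*\partial$ on $C^1$. A triple in $C^1$ has one cup, $p=|T|-2$ elements in $\mathrm{dom}(f)$, and $q=(k-p)/2$ caps. Each term of $\partial\partial^*$ opens the cup and then closes a pair. There are three types.
\begin{enumerate}[(i)]
\item The pair is the original cup. These terms sum to $2q\cdot\mathrm{id}$.
\item The pair meets the original cup in one element. These terms sum to $\sum_{a,b}(a\,b)\circ Y_a$, where $a\in\mathrm{dom}(f)$, $b$ lies in the cup, $(a\,b)$ is a transposition of $T$, and $Y_a$ acts on $(c;f;\kappa)$ by the element $\sum_{v\notin\mathrm{im}(f)}(f(a)\,v)$ of $\R[S_k]$.
\item The pair is disjoint from the original cup.
\end{enumerate}
Each term of $\partial^*\partial$ creates a new cup and a new cap, and then opens a cup and a cap. Again there are three types.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item It opens the old cup and an old cap. These terms cancel those of type (iii), since the new cap shifts the position of each old cap by one.
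\item It opens the new cup. These terms sum to $\sum\partial_{ab}^*\partial_{ab}$, which is positive semidefinite.
\item It opens the old cup and the new cap. Each such term acts by a permutation of $T$ exchanging the cup with a disjoint pair, and there are two for each pair.
\end{enumerate}

These operators commute with $S_k$, and we restrict them to the $\lambda$-isotypic part. Decompose $C^1$ orthogonally according to the cup. Each summand is isomorphic to $\R[S_k]\otimes_{S_{2q}}A_{2q}$, in such a way that the self-adjoint operator $Y_a$ is right multiplication on $\R[S_k]$ by the Jucys--Murphy element $\sum_{v\leq2q}(v\ \,2q+1)$. On the $\lambda$-isotypic part its eigenvalues are contents of boxes of $\lambda$, so $\|Y_a\|\leq w$.

As a block matrix, (ii) therefore has $2p$ nonzero blocks in each row and column, each of norm $\leq w$. Its norm is at most $2pw$. Similarly, (vi) has norm at most $2\binom p2$. For $z\neq0$ in the $\lambda$-isotypic part of $C^1$, we obtain
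$$\langle\Delta z,z\rangle\geq\big(2q-2pw-p(p-1)\big)\|z\|^2=\big(k-p(2w+p)\big)\|z\|^2>0,$$
since $p<t$. Hence the $\lambda$-isotypic part of $H^1(C^*)\cong\ker\Delta$ is zero.
\end{proof}

\begin{proposition}\label{freecover}
Suppose $|\lambda|\geq t(2w(\lambda)+t)$. There is a finitely generated free module $Q$ and a map $Q\to J^\lambda$ that induces an isomorphism $\Hom_A(P,Q)\cong P_\lambda^*$ for every $P\in\cF_t$.
\end{proposition}

\begin{proof}
The module $J^\lambda$ is finite-dimensional. Let $Q=A\otimes H_0^A(J^\lambda)\to J^\lambda$ be a minimal free cover. Its kernel has minimal generators $H_1^A(J^\lambda)$, so it vanishes in degrees $\leq t$ by Lemma \ref{laplace}. For $P\in\cF_t$, the functor $\Hom_A(P,-)$ depends only on these degrees.
\end{proof}

\begin{corollary}\label{widthvanish}
Let $\cV$ be $t$-bounded and annihilated by $A_+$. If $|\lambda|\geq t(2w(\lambda)+t)$, then $\cV_\lambda=0$.
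\end{corollary}

\begin{proof}
Take $E$ and $\delta$ as in Section \ref{secgap}, with $r>\mathrm{rank}(\lambda)$, so that $\bS_\lambda E\neq0$. For an $A$-module $\mathcal N$, let
$$\Phi(\mathcal N)=\Hom_\K\big(\bS_\lambda E,\mathcal N(E)[\delta^{-1}]\big).$$
The inclusion $\mathcal N_\lambda\otimes\bS_\lambda E\subseteq\mathcal N(E)$ gives a natural map $\mathcal N_\lambda\to\Phi(\mathcal N)$, which is injective when $\mathcal N$ is free. The functor $\Phi$ is exact and preserves direct sums. Thus $\Phi(-)^*\cong\Hom_A(-,I)$, where $I(T)=\Phi(\FIM(T,-))^*$, and our natural map corresponds to a surjection $I\to J^\lambda$.

Lift the map $Q\to J^\lambda$ of Proposition \ref{freecover} to $I$. For $P\in\cF_t$, the composite $P_\lambda^*\cong\Hom_A(P,Q)\to\Hom_A(P,I)$ is a natural section of $\Phi(P)^*\to P_\lambda^*$. By Lemma \ref{principle}, $\Phi(\cV)^*\to\cV_\lambda^*$ is surjective. But $\Phi(\cV)=0$.
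\end{proof}

\section{Proof of Theorem \ref{algebra}}

Part (b) was proved in Section \ref{secgap}. For part (a), we check that the two preceding sections cover all large partitions.

\begin{lemma}\label{count}
Suppose $\lambda$ occurs in a free module generated in degree $\leq t$, that $\gap_r(\lambda)\leq t$ for all $r$, and that $|\lambda|<t(2w(\lambda)+t)$. Then $|\lambda|<4(t+1)^3$.
\end{lemma}

\begin{proof}
We may assume $\lambda$ has rank $s\geq1$. Write $w=w(\lambda)$, and for $r\leq s$ set
$$m_r=\min(\lambda_r,\lambda_r')-r,\qquad\epsilon_r=|\lambda_r-\lambda_r'-1|.$$
The partition $\lambda$ is obtained by adding at most $t$ boxes to one of the form \eqref{decomp}. At least $\epsilon_r$ of the added boxes lie in the $r$th diagonal hook, so $\sum_r\epsilon_r\leq t$.

We have $w\leq m_1+2+\epsilon_1$ and, for $r<s$, $w(\lambda_{>r})\leq m_{r+1}+2+\epsilon_{r+1}$. The hypothesis on gaps therefore gives $m_{r+1}\geq m_r-(t+2)-\epsilon_{r+1}$ for $r<s$, and $m_s\leq t$. It follows that $m_r\geq w-r(t+2)$ for $r\leq s$, and that $w-r(t+2)<0$ for $r>s$. The $r$th diagonal hook has more than $2m_r$ boxes, so
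$$|\lambda|\geq\sum_{r=1}^{2t}2\big(w-r(t+2)\big)=4tw-2t(2t+1)(t+2).$$
Subtracting this from $2|\lambda|<4tw+2t^2$ gives $|\lambda|<4t^3+12t^2+4t<4(t+1)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebra}(a)]
Let $t'=t+2p+2$, and suppose $\lambda$ occurs in $H_p^A(\cV)$. By \eqref{torbounded}, $\lambda$ occurs in a free module generated in degree $\leq t'$. By Corollaries \ref{gapvanish} and \ref{widthvanish}, all gaps of $\lambda$ are less than $t'$, and $|\lambda|<t'(2w(\lambda)+t')$. Lemma \ref{count} gives $|\lambda|<4(t'+1)^3$.
\end{proof}

\section{A free model for the unstable homology}\label{secmodel}

In this section, we realize the modules $\cW_i^M$ as the homology of a complex of free $A$-modules. Let $M$ be a connected noncompact surface with a smooth structure, or a manifold as in Theorem \ref{higher}, and let $d=\dim M$. The modules $\cW_i^M$ are defined over $\Q$, so it suffices to take $\K=\R$.

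Let $L=\bigoplus_{n\geq1}L_n$ be the free graded Lie algebra, in $\FB$-modules, on $V$ placed in homological degree $d-1$. Since $d$ is even, $L_2=\Sym^2V$. Let $\mathfrak o$ be the orientation local system, and let $\Omega_c$ denote compactly supported forms, with $a$-forms in homological degree $-a$. Consider the differential graded Lie algebra
$$\fl(M)=\bigoplus_{n\geq1}\Omega_c(M;\mathfrak o^{\otimes n})\otimes L_n.$$
We write $C(\fl)=\Sym(\fl[1])$ for the Chevalley--Eilenberg complex of a Lie algebra $\fl$.

\begin{theorem}[{Getzler \cite[Section 2]{Get}, Knudsen \cite[Theorem C and its proof]{Knu}; see also Petersen \cite{Pet}}]\label{CEmodel}
There is an isomorphism of graded $\FB$-modules $H_*(F(M))\cong H_*(C(\fl(M)))$. It is natural for inclusions of open subsets, and takes the product of classes supported in disjoint open subsets to their product in $\Sym(\fl(M)[1])$.
\end{theorem}

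Indeed, up to the K\"unneth quasi-isomorphism, $C(\fl(M))_k$ is the compactly supported de Rham complex of Getzler's resolution of the extension by zero to $M^k$ of the orientation sheaf of $F_k(M)$. This description is compatible with open inclusions and disjoint unions.

An element of $\FB$-degree $k$ and homological degree $j$ will be said to lie on the \emph{diagonal} $i=2j-(d-1)k$. The diagonal is additive under products, and the differential lowers it by $2$.

\begin{proposition}\label{model}
If $M$ is a nonorientable surface, then $\cW_i^M(k)=0$ for $k>3i$. If $M$ is orientable, then $\cW_i^M$ is the middle homology of a complex $P_{i+2}\to P_i\to P_{i-2}$, where each $P_i$ is a free $A$-module generated in degree $\leq3i$. Each $P_i$ is finitely generated if $M$ has finite type.
\end{proposition}

\begin{proof}
We first realize the stabilization maps on the chain level. Let $M_0=\iota(M)$ and $B=\iota(\R^d)$. Choose an $\mathfrak o$-valued $d$-form $u$ of integral one with compact support in $B$. The inclusion $M_0\subseteq M$ induces an isomorphism on compactly supported cohomology, so there is a compactly supported $(d-1)$-form $u'$ on $M$ with $\mathrm du'-u\in\Omega_c(M_0;\mathfrak o)$. If $M$ is orientable, fix an orientation and set
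$$\cA=\Omega_c(M_0)\oplus\R u'\oplus\R u,\qquad\fl=\cA\otimes L.$$
Otherwise set $\fl=\fl(M_0)\oplus\big((\R u'\oplus\R u)\otimes L_1\big)$. Forms compactly supported in $M_0$ form an ideal. We have $u'\wedge u'=0$ because $d-1$ is odd, and $u$ annihilates $u$, $u'$ and all forms supported in $M_0$. So in both cases $\fl$ is a subalgebra of $\fl(M)$ in which the multiples of $u$ are central cycles. The inclusions $\fl(M_0)\subseteq\fl\subseteq\fl(M)$ are quasi-isomorphisms.

Every class in $H_*(F(M))$ is represented by a cycle in $C(\fl(M_0))$, and $u\otimes L_1$ and $u\otimes L_2$ span $H_0(F_1(B))$ and $H_{d-1}(F_2(B))$. By Theorem \ref{CEmodel}, multiplication by $u\otimes L_1$ on $C(\fl)$ induces the $\FI$-module structure. In the orientable case, multiplication by $u\otimes L_2$ induces the secondary stabilization map, up to a nonzero scalar.

Both the terms and the homology of $C(\fl)$ are free $\FI$-modules, and this complex is bounded in each $\FB$-degree. The $\FI$-hyperhomology spectral sequences therefore give
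$$H_0^{\FI}\big(H_*(F(M))\big)\cong H_*(\overline C),\qquad\overline C:=C\big(\fl/(u\otimes L_1)\big),$$
compatibly with multiplication by $u\otimes L_2$.

Let $X$ be the sum of the spaces $H_c^a(M;\mathfrak o^{\otimes n})\otimes L_n[1]$ over all $(a,n)$ other than $(d,1)$ and $(d,2)$. Such a summand lies on the diagonal
$$i=(n-2)(d-1)+2(d-a).$$
If $n=1$ and the summand is nonzero, then $H_{d-a}(M)\neq0$, so $d-a\geq d/2$ and $i\geq1$. If $n=2$, then $i\geq2$. If $n\geq3$, then $i\geq n-2$. In all cases $n\leq3i$. Hence the part of $\Sym(X)$ on diagonal $i$ lies in $\FB$-degrees $\leq3i$.

If $M$ is nonorientable, then $H_c^d(M;\R)=0$. Filtering by the number of factors shows that $H_*(\overline C)$ is a subquotient of $\Sym(X)$, which proves the first claim.

Suppose $M$ is oriented. Write $\cA=\R u\oplus\cA'$ as complexes, with $\cA'$ the kernel of integration. Then
$$\overline C=A\otimes\Sym(\mathfrak h[1]),\qquad A=\Sym(u\otimes L_2[1]),\qquad\mathfrak h=(\cA'\otimes L)\oplus(u\otimes L_{\geq3}).$$
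The differential is the sum of the internal differential of $\mathfrak h$ and a bracket term. The latter is $A$-linear and lowers the number of factors by one, where we count the factors in $A$ as well. Choose a contraction of $\Sym(\mathfrak h[1])$, with its internal differential, onto its homology $\Sym(X)$, preserving the number of factors. Extend it $A$-linearly and apply the homological perturbation lemma; the perturbation series is finite in each $\FB$-degree. We obtain an $A$-linear homotopy equivalence from $\overline C$ to
\begin{equation}\label{P}
P=A\otimes\Sym(X),\qquad D=D_1+D_2+\cdots.
\end{equation}
Here $D_l$ lowers the number of factors by $l$, and $D_1$ is the Chevalley--Eilenberg differential of $(H_c^*(M)\otimes L)/(u\otimes L_1)$. Since $A$ lies on diagonal $0$, the part $P_i$ of $P$ on diagonal $i$ is a free $A$-module with the stated properties.
\end{proof}

\begin{lemma}\label{acyclic}
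Suppose $M$ is orientable and of finite type, with nonzero intersection form. Then $\Hom_A(P_*,Q)$ is exact for every finitely generated free module $Q$.
\end{lemma}

\begin{proof}
The terms of this complex are finite-dimensional. Given an extra grading on the terms, it therefore suffices to prove exactness for the highest, or the lowest, homogeneous component of the differential. We do this twice, using gradings of $P$ in which $A$ has degree zero.

First, grade by twice the number of factors minus the $\FB$-degree. This replaces $D$ by $D_1$. Next, grade by the number of factors in $H_c^*(M)\otimes L_1$. This replaces $D_1$ by the component $D'$ that brackets two such factors. These factors come from $H_c^a(M)$ with $0<a\leq d/2$. If $a<d/2$, then they map to zero in $H^a(M)=0$, so their cup products vanish. Thus $D'$ involves only the intersection form on $\mathsf H=H_c^{d/2}(M)$, which we regard as a super vector space of parity $d/2$.

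Write $P=A\otimes\Sym(\mathsf H\otimes V)\otimes Y$, where $Y$ is generated by the remaining summands of $X$. The $\FB$-module $\Sym^m(\mathsf H\otimes V)$ is the $S_m$--representation $\mathsf H^{\otimes m}$. So
$$\bigoplus_i\Hom_A(P_i,Q)\cong\bigoplus_n\Hom_{S_n}\big(Y_n,\ Q(\mathsf H^*\oplus-)_n\big).$$
Up to a nonzero scalar for each $m$, $D'$ induces multiplication by the element $\xi\in\Sym^2(\mathsf H^*)\subseteq A(\mathsf H^*)$ given by the intersection form. Now $\xi$ is a nonzero odd generator of the free supercommutative algebra $A(\mathsf H^*)$, and $Q(\mathsf H^*\oplus-)_n$ is free over this algebra. Hence multiplication by $\xi$ is exact.
\end{proof}

\section{Proof of Theorems \ref{range}, \ref{mult} and \ref{higher}}

We now combine Theorem \ref{algebra} with the model of Section \ref{secmodel}. Let $t=3i+6$.

Suppose first that $M$ is a nonorientable surface. By Proposition \ref{model}, $\cW_i^M$ vanishes in degrees above $3i$. The Koszul complex shows that its presentation degree is at most $3i+2$. A partition with a gap $\geq t$ has more than $3i$ boxes, so Theorem \ref{mult} holds as well.

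Suppose now that $M$ is orientable. By Proposition \ref{model}, Theorem \ref{algebra} applies to $\cW_i^M$. Part (a) bounds the generation degree by $4(3i+9)^3=108(i+3)^3$ and the presentation degree by $4(3i+11)^3\leq108(i+4)^3$. Part (b) gives Theorem \ref{mult}(a).

It remains to prove Theorem \ref{mult}(b). An orientable surface is nonplanar exactly when its intersection form is nonzero, so Lemma \ref{acyclic} applies. Let $\lambda$ occur in $\cW_i^M$. If $\gap_r(\lambda)>t$, then $\lambda=\mu+\varpi_r$ for a partition $\mu$ with $\gap_r(\mu)\geq t$, and $\mu$ has the same multiplicity. Repeating this, we reach a partition $\mu$ that occurs in $\cW_i^M$ and has all gaps $\leq t$.

If $|\mu|\geq t(2w(\mu)+t)$, then Proposition \ref{freecover} identifies $(\cW_i^M)_\mu^*$ with a cohomology group of $\Hom_A(P_*,Q)$, which is zero by Lemma \ref{acyclic}. So $|\mu|<t(2w(\mu)+t)$, and Lemma \ref{count} gives $|\mu|<4(3i+7)^3\leq108(i+3)^3$. \qed

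\begin{example}\label{lower}
We conclude by showing that the secondary stable range is at least quadratic. Let $M$ be a once-punctured orientable surface of genus $g\geq1$. We claim that, for all $s\geq1$, the module $\cW_{2gs}^M$ requires a generator of degree at least $s(s+2g+1)$.

Grade the complex \eqref{P} by homological degree minus the number of factors. This grading is nonnegative, and $D_l$ raises it by $l-1$. Its degree zero part is the quotient complex $\overline P=(A\otimes\Sym(\mathsf H\otimes V),D')$. The algebra $\Omega_c(M)$ is formal, because the closed surface is formal. So $H_*(P,D)$ and $H_*(P,D_1)$ have the same dimension in each $\FB$-degree. The spectral sequence of the grading therefore degenerates, and $H_*(P,D)\to H_*(\overline P)$ is a surjection of $A$-modules.

After dualizing and twisting by sign representations, $\overline P$ becomes the Koszul complex of $\Sym(\R^{2g}\otimes V)$ over $\Sym(\bigwedge^2V)$. Its $\mathrm{Sp}_{2g}$--invariants form a summand, which computes $\Tor$ of the quotient of $\Sym(\bigwedge^2V)$ by the Pfaffians of size $2g+2$. A class in $\Tor_q$ of degree $k$ lies on diagonal $k-2q$. By J\'ozefiak--Pragacz--Weyman \cite{JPW} (see \cite[Section 6.4]{Wey}), the classes with $k-2q=2gs$ begin with the rectangle $(s^{s+2g+1})$, in degree $s(s+2g+1)$. Thus $\cW_{2gs}^M$ has a nonzero quotient that vanishes below this degree, which proves the claim.

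For the once-punctured torus and $i$ even, the generation degree of $\cW_i^M$ therefore lies between $i(i+6)/4$ and $108(i+3)^3$. When $i=2$, the lower bound equals Wawrykow's upper bound of $4$ \cite{Waw}.
\end{example}

{\footnotesize
\begin{thebibliography}{MW20}

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem[BG]{BG} C.~Bibby and N.~Gadish, \emph{A generating function approach to new representation stability phenomena in orbit configuration spaces}, arXiv:1911.02125.

\bibitem[CE]{CE} T.~Church and J.~S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017), 2373--2418.

\bibitem[CEF]{CEF} T.~Church, J.~S. Ellenberg, and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. 164 (2015), 1833--1910.

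\bibitem[CF]{CF} T.~Church and B.~Farb, \emph{Representation theory and homological stability}, Adv. Math. 245 (2013), 250--314.

\bibitem[FH]{FH} J.~Friedman and P.~Hanlon, \emph{On the Betti numbers of chessboard complexes}, J. Algebraic Combin. 8 (1998), 193--203.

\bibitem[GL]{GL} W.~L. Gan and L.~Li, \emph{Linear stable range for homology of congruence subgroups via FI-modules}, Selecta Math. 25 (2019).

\bibitem[Get]{Get} E.~Getzler, \emph{The homology groups of some two-step nilpotent Lie algebras associated to symplectic vector spaces}, arXiv:math/9903147.

\bibitem[Ho]{Ho} Q.~P. Ho, \emph{Higher representation stability for ordered configuration spaces and twisted commutative factorization algebras}, arXiv:2004.00252.

\bibitem[JPW]{JPW} T.~J\'ozefiak, P.~Pragacz, and J.~Weyman, \emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices}, Ast\'erisque 87--88 (1981), 109--189.

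\bibitem[Kac]{Kac} V.~G. Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in Math. 676, Springer, 1978, 597--626.

\bibitem[Knu]{Knu} B.~Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. 22 (2018), 4013--4066.

\bibitem[Mac]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MW19]{MW} J.~Miller and J.~C.~H. Wilson, \emph{Higher order representation stability and ordered configuration spaces of manifolds}, Geom. Topol. 23 (2019), 2519--2591.

\bibitem[MW20]{MW2} J.~Miller and J.~C.~H. Wilson, \emph{FI-hyperhomology and ordered configuration spaces}, arXiv:1903.02722, corrected version.

\bibitem[NSS]{NSS} R.~Nagpal, S.~V Sam, and A.~Snowden, \emph{Noetherianity of some degree two twisted skew-commutative algebras}, Selecta Math. 25 (2019); arXiv:1610.01078.

\bibitem[Pet]{Pet} D.~Petersen, \emph{Cohomology of generalized configuration spaces}, Compos. Math. 156 (2020), 251--298.

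\bibitem[SS]{SS} S.~V Sam and A.~Snowden, \emph{Regularity bounds for twisted commutative algebras}, arXiv:1704.01630.

\bibitem[Waw]{Waw} N.~Wawrykow, \emph{Secondary representation stability and the ordered configuration space of the once-punctured torus}, arXiv:2008.11766.

\bibitem[Wey]{Wey} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

\end{thebibliography}
}

\end{document}
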